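\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,bm}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\f}{{\mathbf f}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bpsi}{{\bm{\psi}}}
\newcommand{\bvphi}{{\bm{\varphi}}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Sch}{\mathbf{S}}
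\newcommand{\wc}{\check}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\begin{document}
\title[Sharp restriction and extension theorems]{Sharp restriction and extension theorems for Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that restricting the kernel of an integral Hankel operator to the positive integers does not increase any tail sum of the singular values. Hence the restriction theorem of Miheisi and Pushnitski holds with the optimal constant one in the Schatten classes $\Sch_p$, $0<p\leq1$. We prove a converse to the tail inequalities, a sharp substitute for $1<p\leq2$, and a sharp bound for each eigenvalue of a non-negative operator. Under a one-sided support condition on the weight, we also compute the exact norms of restriction by averaging and of extension for all $0<p\leq\infty$.
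\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hankel operators}
A complex sequence $\alpha$ on $\bbZ_+=\{0,1,2,\dots\}$ generates the \emph{Hankel matrix} $H(\alpha)=\{\alpha(i+j)\}_{i,j\geq0}$, which acts in $\ell^2(\bbZ_+)$. A function $\ba$ on $(0,\infty)$ generates the \emph{integral Hankel operator} $\bH(\ba)$, which acts in $L^2(0,\infty)$ and has the integral kernel $\ba(t+s)$. Our notation follows \cite{MP}; in particular, boldface is reserved for the continuous setting. Singular values are denoted by $s_1\geq s_2\geq\cdots$ and the Schatten classes by $\Sch_p$. By $\Sch_\infty$ we mean all bounded operators with the operator norm. We write $p'$ for the conjugate exponent if $1<p\leq\infty$, and put $p'=\infty$ if $0<p\leq1$.

\subsection{Restrictions}
If $\bH(\ba)$ is trace class, then $\ba$ is continuous, and one can form the \emph{pointwise restriction}
\begin{equation}
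\alpha(j)=\ba(j+1),\quad j\geq0.
\label{a1}
\end{equation}
Miheisi and Pushnitski \cite[Theorem 1.1]{MP} proved that
\begin{equation}
\norm{H(\alpha)}_{\Sch_p}\leq C_p\norm{\bH(\ba)}_{\Sch_p},\quad 0<p\leq1,
\label{a2}
\end{equation}
and that there is no such estimate for $p>1$. Their argument originates in \cite[Theorem~3.2]{MP0}. It passes through the Besov class description of Hankel operators in $\Sch_p$ and gives no value for $C_p$. We are not aware of any later improvement of \eqref{a2}. Our main result is a family of inequalities which does not involve $p$ and which implies \eqref{a2} with the best constant.

\begin{theorem}\label{thm.a1}
Let $\bH(\ba)\in\Sch_1$ and let $\alpha$ be given by \eqref{a1}. Then
\begin{equation}
\sum_{k\geq n}s_k(H(\alpha))\leq\sum_{k\geq n}s_k(\bH(\ba))\quad\text{for all } n\geq1.
\label{a3}
\end{equation}
Consequently,
$$
\norm{H(\alpha)}_{\Sch_p}\leq\norm{\bH(\ba)}_{\Sch_p},\quad 0<p\leq1,
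$$
and for each such $p$ the constant one is optimal.
\end{theorem}

This is proved in Section~\ref{sec.c}. There we also show that, up to a doubling of multiplicities, \eqref{a3} is the strongest possible upper bound for the singular values of $H(\alpha)$ in terms of those of $\bH(\ba)$. This identifies all operator ideals inside $\Sch_1$ for which the restriction theorem is true. We then extend the theorem to $1<p\leq2$, for almost every position of the lattice:
\begin{equation}
\biggl(\int_1^2\norm{\{\ba(i+j+\lambda)\}_{i,j\geq0}}_{\Sch_p}^{p'}\,d\lambda\biggr)^{1/p'}\leq\norm{\bH(\ba)}_{\Sch_p}.
\label{a4}
\end{equation}
The constant, the exponent $p'$ and the endpoint $p=2$ are all optimal. In Section~\ref{sec.d} we prove that for $\bH(\ba)\geq0$ the comparison holds term by term:
$$
s_n(H(\alpha))\leq s_n(\bH(\ba)),\quad n\geq1.
$$

\subsection{Averaging and extensions}
Two further operations were introduced in \cite{MP}, the \emph{restriction by averaging} and the \emph{extension} with a weight $\bvphi$:
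$$
\calR_\bvphi\ba(j)=\int_0^\infty\ba(t)\bvphi(t-j)\,dt,
\qquad
\calE_\bvphi\alpha(t)=\sum_{k\geq0}\alpha(k)\bvphi(t-k).
$$
We allow $\bvphi$ to be a tempered distribution. If $\delta_\lambda$ is the unit mass at $\lambda$, then $\calR_{\delta_\lambda}\ba(j)=\ba(j+\lambda)$. Let $\norm{\calR_\bvphi}_p$ and $\norm{\calE_\bvphi}_p$ be the norms in $\Sch_p$ of the maps $\bH(\ba)\mapsto H(\calR_\bvphi\ba)$ and $H(\alpha)\mapsto\bH(\calE_\bvphi\alpha)$. Write $\wc\bvphi(\xi)=\int\bvphi(t)e^{2\pi i\xi t}dt$, and for $0<q\leq\infty$ put
$$
N_q(h)=\esssup_{\xi\in\bbR}\,\norm{\{h(\xi+k)\}_{k\in\bbZ}}_{\ell^q},
$$
with $N_q(h)=\infty$ if the distribution $h$ is not a bounded function.

By \cite[Theorem 5.1]{MP}, one has $\norm{\calR_\bvphi}_p\leq N_1(\wc\bvphi)$ if $\supp\bvphi\subset[0,\infty)$. The problem of finding a systematic set of bounds for $\calE_\bvphi$ was left open in \cite[Section~1.2]{MP}. In Sections~\ref{sec.e} and \ref{sec.f} we prove that for all $0<p\leq\infty$,
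\begin{align}
\norm{\calR_\bvphi}_p&=N_{p'}(\wc\bvphi) &&\text{if }\ \supp\bvphi\subset[1,\infty),
\label{a5}
\\
\norm{\calE_\bvphi}_p&=N_{p}(\wc\bvphi) &&\text{if }\ \supp\bvphi\subset(-\infty,1].
\label{a6}
\end{align}
For $\bvphi=\delta_1$, formula \eqref{a5} contains both the sharp form of \eqref{a2} and its failure for $p>1$. For weights supported in $[0,\infty)$ we obtain a necessary and sufficient condition for $\norm{\calR_\bvphi}_p<\infty$.

\subsection{Related work}
Several of our ingredients have known prototypes. The evaluation of a trace class kernel on individual lines in Section~\ref{sec.c} is the device of Birman \cite{Birman}; for the continuity of $\ba$ see also \cite[Corollary 7.10]{Partington}. The use of Blaschke products in Section~\ref{sec.d} is in the spirit of the work of Fisher and Micchelli \cite{FM} on widths. Lemma~\ref{lma.b2} is a lattice analogue of the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Simon}. The idea of splitting $\wc\bvphi$ into analytic factors of equal modulus comes from \cite[Section 5]{MP}.

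\section{Preliminaries}\label{sec.b}

\subsection{Operator theory, Schatten classes}
For any bounded operator $A$, let $s_n(A)$ be its distance from the operators of rank $<n$. The transpose $A^\top x=\overline{A^*\overline x}$ has the same singular values as $A$. If $\rank F<n$, then $s_{k+n-1}(A)\leq s_k(A-F)$, and so
\begin{equation}
\sum_{k\geq n}s_k(A)\leq\norm{A-F}_{\Sch_1}.
\label{b1}
\end{equation}
We use H\"older's inequality in the Schatten classes, which holds with constant one for all positive exponents, and the subadditivity of $\norm{\cdot}_{\Sch_p}^{\min(p,1)}$. We also need the Lieb--Thirring inequality (see \cite{Araki,Kosaki}): for bounded $A,B\geq0$,
\begin{equation}
\norm{AB}_{\Sch_r}^r\leq\norm{A^{r/2}B^{r/2}}_{\Sch_2}^2,\quad 2\leq r<\infty.
\label{b2}
\end{equation}

\subsection{Hankel operators of finite rank}
For $x\in\ell^2$ let $\wc x(z)=\sum_jx(j)z^j$, and for $\f\in L^2(0,\infty)$ let $L\f(\eta)=\int_0^\infty\f(t)e^{-\eta t}dt$. The following facts can be found in \cite[Chapters 1, 4 and 6]{Peller}. The first is Kronecker's theorem and the second is the Adamyan--Arov--Krein theorem. The third follows from the Besov class description of $\Sch_p$.

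\begin{proposition}\label{prp.b1}
\begin{enumerate}[\rm (i)]
\item
A bounded operator $\bH(\ba)$ has finite rank if and only if $\ba$ is a linear combination of the functions $t^ke^{2\pi i\zeta t}$ with $k\in\bbZ_+$ and $\zeta$ in the upper half-plane $\bbC_+$. If the rank is $m$, the null space is $\{\f:L\f\in BH^2\}$, where $B$ is a Blaschke product of degree $m$ and $H^2$ is the Hardy class, both in the right half-plane. If a bounded $H(\alpha)$ has finite rank, then $\alpha$ decays exponentially.
\item
For every bounded $\bH(\ba)$ and $n\geq1$ there is an integral Hankel operator $\bK$ of rank $<n$ with $\norm{\bH(\ba)-\bK}=s_n(\bH(\ba))$.
\item
For $0<p<\infty$, the Hankel operators of finite rank are dense among the Hankel operators of class $\Sch_p$, in both settings.
\end{enumerate}
\end{proposition}

We \emph{define} $\norm{\calR_\bvphi}_p$ and $\norm{\calE_\bvphi}_p$ as the best constants on Hankel operators of finite rank. When they are finite and $p<\infty$, the maps extend by continuity to all Hankel operators in $\Sch_p$.

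Our test functions will be exponentials. For $\zeta=\xi+iy\in\bbC_+$ put
$$
\be_\zeta(t)=4\pi y\,e^{2\pi i\zeta t},\qquad \bu_\zeta(t)=\sqrt{4\pi y}\,e^{2\pi i\zeta t},\qquad e_\zeta=\{\be_\zeta(j)\}_{j\geq0}.
$$
Then $\be_\zeta(t+s)=\bu_\zeta(t)\bu_\zeta(s)$, the functions $\bu_\zeta$ are unit vectors, and
\begin{equation}
\abs{(\bu_\zeta,\bu_{\zeta'})}=2\sqrt{yy'}/\abs{\zeta-\overline{\zeta'}}.
\label{b3}
\end{equation}
In particular, any finite set of the vectors $\bu_{\xi+k+iy}$, $k\in\bbZ$, becomes orthonormal as $y\to0$. Hence for a finitely supported sequence $c$,
\begin{equation}
\lim_{y\to0}\Bigl\|\bH\Bigl(\sum_kc_k\be_{\xi+k+iy}\Bigr)\Bigr\|_{\Sch_p}=\norm{c}_{\ell^p},\quad 0<p\leq\infty.
\label{b4}
\end{equation}
On the discrete side, $e_{\zeta+k}=e_\zeta$ for $k\in\bbZ$, the matrix $H(e_\zeta)$ has rank one, and
\begin{equation}
\norm{H(e_\zeta)}=\frac{4\pi y}{1-e^{-4\pi y}}\geq1,\qquad \lim_{y\to0}\norm{H(e_\zeta)}=1.
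\label{b5}
\end{equation}

\subsection{Multipliers and periodization}
If $\bpsi$ is a tempered distribution supported in $[0,\infty)$, then $\wc\bpsi$ extends analytically to $\bbC_+$. The extension is in $H^\infty=H^\infty(\bbC_+)$ if and only if $\wc\bpsi\in L^\infty(\bbR)$. For $h=\wc\bpsi\in H^\infty$, let $T_h\f=\bpsi*\f$. This is the Fourier multiplier by $h$, restricted to $L^2(0,\infty)$, and $\norm{T_h}=N_\infty(h)$. Taking a root of the outer factor of $h$, for any $m\in\bbN$ we can write
\begin{equation}
h=h_1\cdots h_m,\qquad h_i\in H^\infty,\qquad \abs{h_i}=\abs{h}^{1/m}\ \text{ a.e. on }\bbR.
\label{b6}
\end{equation}
Then $N_{mq}(h_i)=N_q(h)^{1/m}$.

We identify $L^2(0,\infty)$ with $\ell^2(\bbZ_+)\otimes L^2(0,1)$ by $(x\otimes f)(j+\theta)=x(j)f(\theta)$, and similarly on the whole line. For $0<\lambda\leq1$, define operators in $L^2(0,1)$ by
$$
P_\lambda f=1_{(0,\lambda)}f,\qquad (J_\lambda f)(\theta)=1_{(0,\lambda)}(\theta)f(\lambda-\theta).
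$$

\begin{lemma}\label{lma.b2}
Let $h\in H^\infty$, $2\leq r<\infty$ and $N_r(h)<\infty$. For any finite rank operator $X$ in $\ell^2(\bbZ_+)$, the $\Sch_r$ norms of $T_h(X\otimes P_\lambda)$ and $(X\otimes P_\lambda)T_h$ do not exceed
$$
\lambda^{1/r}N_r(h)\norm{X}_{\Sch_r}.
$$
The same is true for sequences and functions with values in a finite dimensional Hilbert space, with $T_h$ acting componentwise.
\end{lemma}

\begin{proof}
Extend $X$ by zero to $\ell^2(\bbZ)$ and let $M$ be the Fourier multiplier by $\abs h$ in $L^2(\bbR)$. By polar decomposition, it suffices to estimate $M(Y\otimes P_\lambda)$ for $Y=\abs{X^*}$ and $Y=\abs X$. Let $x_n$ be orthonormal eigenvectors of $Y$ with the non-zero eigenvalues $s_n(X)$, and let $\{f_l\}$ be an orthonormal basis of $L^2(0,\lambda)$. By Parseval's identity, $\sum_l\abs{\wc f_l(\xi)}^2=\lambda$ for all $\xi\in\bbR$. Thus \eqref{b2} gives
\begin{multline*}
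\norm{M(Y\otimes P_\lambda)}_{\Sch_r}^r
\leq\sum_{n,l}s_n(X)^r\norm{M^{r/2}(x_n\otimes f_l)}^2
\\
=\lambda\sum_ns_n(X)^r\int_\bbR\abs{h(\xi)}^r\abs{\wc x_n(e^{2\pi i\xi})}^2d\xi.
\end{multline*}
The second factor in the integrand is $1$-periodic with mean one, so the integral is at most $N_r(h)^r$. Nothing changes in the vector-valued case.
\end{proof}

\section{Pointwise restrictions}\label{sec.c}

\subsection{Tail sums of singular values}
Theorem~\ref{thm.a1} is the case $\lambda=1$ of the next statement. In \cite[Theorem 3.1]{MP}, the estimate \eqref{c2} appears with the constant $C_p(1+1/\lambda)$.

\begin{theorem}\label{thm.c1}
Let $\bH(\ba)\in\Sch_1$ and $\lambda>0$. Then for all $n\geq1$ and $0<p\leq1$,
\begin{align}
\sum_{k\geq n}s_k(H(\calR_{\delta_\lambda}\ba))&\leq\max(1,1/\lambda)\sum_{k\geq n}s_k(\bH(\ba)),
\label{c1}
\\
\norm{H(\calR_{\delta_\lambda}\ba)}_{\Sch_p}&\leq\max(1,1/\lambda)\norm{\bH(\ba)}_{\Sch_p}.
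\label{c2}
\end{align}
The constant in \eqref{c2} is optimal if $\lambda\geq1$ or $p=1$.
\end{theorem}

The point of the proof is that the same Hankel matrix can be read off from the kernel $\ba(t+s)$ on a one-parameter family of lattices, and we can average over this family.

\begin{proof}
\textbf{First step: the Schmidt series on a line.}
Let $\sigma_k=s_k(\bH(\ba))$. There are unit vectors $\f_k,\bg_k\in L^2(0,\infty)$, which we extend by zero to $\bbR$, such that
$$
\ba(t+s)=\sum_k\sigma_k\f_k(t)\bg_k(s)\quad\text{for a.e. }(t,s)\in(0,\infty)^2.
$$
For $\tau>0$ consider
$$
F_\tau(t)=\sum_k\sigma_k\f_k(t)\bg_k(\tau-t).
$$
As an element of $L^1(\bbR)$, the $k$-th term has norm at most $\sigma_k$ and depends continuously on $\tau$. So for each $\tau$ the series converges absolutely for a.e.\ $t$, and $\tau\mapsto F_\tau\in L^1(\bbR)$ is continuous. By Fubini's theorem,
\begin{equation}
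F_\tau=\ba(\tau)1_{(0,\tau)}
\label{c3}
\end{equation}
for a.e.\ $\tau$. Therefore $\tau^{-1}\int F_\tau$ is the continuous representative of $\ba$, and for this representative \eqref{c3} holds for \emph{every} $\tau>0$.

\textbf{Second step: averaging.}
Put $\kappa=\min(\lambda,1)$ and $H=H(\calR_{\delta_\lambda}\ba)$. Apply \eqref{c3} with $\tau=i+j+\lambda$ and $t=i+\theta$. For a.e.\ $\theta\in(0,\kappa)$ we obtain
\begin{equation}
\ba(i+j+\lambda)=\sum_k\sigma_kf_{k,\theta}(i)g_{k,\theta}(j)\quad\text{for all }i,j\geq0,
\label{c4}
\end{equation}
where $f_{k,\theta}(i)=\f_k(i+\theta)$ and $g_{k,\theta}(j)=\bg_k(j+\lambda-\theta)$. Since $\kappa\leq1$, the Cauchy--Schwarz inequality gives
\begin{equation}
\int_0^\kappa\norm{f_{k,\theta}}_{\ell^2}\norm{g_{k,\theta}}_{\ell^2}\,d\theta\leq\norm{\f_k}_{L^2}\norm{\bg_k}_{L^2}=1.
\label{c5}
\end{equation}
Thus for a.e.\ $\theta$, formula \eqref{c4} expands $H$ into a series of rank one operators which converges in $\Sch_1$. Taking the sum of its first $n-1$ terms as $F$ in \eqref{b1}, we find
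$$
\sum_{k\geq n}s_k(H)\leq\sum_{k\geq n}\sigma_k\norm{f_{k,\theta}}_{\ell^2}\norm{g_{k,\theta}}_{\ell^2}.
$$
The left side does not depend on $\theta$. Integration over $(0,\kappa)$ yields \eqref{c1}.

\textbf{Third step: Schatten norms.}
For a non-increasing summable sequence $x_k\geq0$ and $u>0$,
$$
\sum_k\min(x_k,u)=\min_{n\geq1}\Bigl((n-1)u+\sum_{k\geq n}x_k\Bigr).
$$
So \eqref{c1} implies $\sum_k\min(\kappa s_k(H),u)\leq\sum_k\min(\sigma_k,u)$. For $0<p<1$, the estimate \eqref{c2} now follows from the identity
$$
x^p=p(1-p)\int_0^\infty\min(x,u)u^{p-2}du.
$$
For $p=1$ it is the case $n=1$ of \eqref{c1}.

\textbf{Fourth step: optimality.}
For $\lambda\geq1$, take $\ba=\be_{iy}$, let $y\to0$ and use \eqref{b5}. For $\lambda<1$ and $p=1$, take $\ba(t)=(1-\abs{t-\lambda}/\eps)_+$. Then $\norm{H}_{\Sch_1}\geq\ba(\lambda)=1$. On the other hand, with $\chi=1_{(-\eps/2,\eps/2)}$ we have
$$
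\ba(t+s)=\frac1\eps\int_{-\eps/2}^{\lambda+\eps/2}\chi(t-u)\chi(s-\lambda+u)\,du,\quad t,s>0.
$$
The integrand is the kernel of a rank one operator of norm at most $\eps$. Hence $\norm{\bH(\ba)}_{\Sch_1}\leq\lambda+\eps$, and $\eps>0$ is arbitrary.
\end{proof}

\begin{remark*}
If both $\lambda<1$ and $p<1$, we have not found the best constant in \eqref{c2}. The kernel $e^{-t/\lambda}$ shows that it is at least $2/(e\lambda)$, so \eqref{c2} loses at most the factor $e/2$.
\end{remark*}

\subsection{A converse of Theorem~\ref{thm.a1}}

\begin{theorem}\label{thm.c2}
Let $\{\rho_k\}_{k\geq1}$ and $\{\sigma_k\}_{k\geq1}$ be non-increasing sequences of non-negative numbers such that $\sum_{k\geq n}\rho_k\leq\sum_{k\geq n}\sigma_k<\infty$ for all $n$. Then for every $\eps>0$ there is a kernel function $\ba$ with
$$
s_n(\bH(\ba))\leq(1+\eps)\sigma_{\lceil n/2\rceil}\quad\text{and}\quad s_n(H(\calR_{\delta_1}\ba))\geq\rho_n\quad\text{for all }n\geq1.
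$$
\end{theorem}

\begin{proof}
Let $R_n=\sum_{k\geq n}\rho_k$ and $\Sigma_n=\sum_{k\geq n}\sigma_k$. Consider the intervals $I_j=(R_{j+1},R_j]$ and $I_k'=(\Sigma_{k+1},\Sigma_k]$, and the disjoint sets $G_j=\{k:\Sigma_k\in I_j\}$. Since $R_j\leq\Sigma_j$, the interval $I_j$ is covered by the $I_k'$ with $k\geq j$. If such an $I_k'$ meets $I_j$ and $k\notin G_j$, then it contains $R_j$. This happens for at most one $k$, and $\sigma_k\leq\sigma_j$. Comparing lengths, we get
$$
\rho_j\leq\sigma_j+\sum_{k\in G_j}\sigma_k.
$$
Put $\tilde\sigma_k=\sigma_{\lceil k/2\rceil}$ and $E_j=\{2j-1\}\cup\{2k:k\in G_j\}$, and add all unused indices to $E_1$. This is a partition of $\bbN$ with $z_j:=\sum_{k\in E_j}\tilde\sigma_k\geq\rho_j$.

Fix $0<\gamma<1$. For $y_j>0$, let $v_j=\{\bu_{iy_j}(l+\frac12)\}_{l\geq0}$; then
$$
(v_j,v_{j'})=\frac{2\pi\sqrt{y_jy_{j'}}}{\sinh\pi(y_j+y_{j'})}.
$$
Choose $y_1$ small and $y_j$ decreasing so fast that this Gram matrix is within $\gamma$ of the identity in the Hilbert--Schmidt norm. For $k\in E_j$ put $\zeta_k=m_k+iy_j$. By \eqref{b3}, we can choose rapidly increasing integers $m_k$ so that the Gram matrix of $\{\bu_{\zeta_k}\}$ has the same property. Let $V$ and $U$ be the operators sending the standard basis of $\ell^2(\bbN)$ to $\{v_j\}$ and $\{\bu_{\zeta_k}\}$ respectively.

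The series $\ba=\sum_k\tilde\sigma_k\be_{\zeta_k}$ converges uniformly. Since $e^{2\pi im_kt}=1$ at the integers, we have
$$
\bH(\ba)=U\diag(\tilde\sigma_k)U^\top,\qquad H(\calR_{\delta_1}\ba)=V\diag(z_j)V^\top.
$$
Here $\norm{U}^2\leq1+\gamma$, while $V$ has a left inverse of norm at most $(1-\gamma)^{-1/2}$. Also, $z_1,\dots,z_n\geq\rho_n$. Therefore $s_n(\bH(\ba))\leq(1+\gamma)\tilde\sigma_n$ and $s_n(H(\calR_{\delta_1}\ba))\geq(1-\gamma)\rho_n$. It remains to divide $\ba$ by $1-\gamma$ and take $\gamma$ small.
\end{proof}

Doubling the multiplicities of singular values does not lead out of a two-sided operator ideal. So for ideals $\mathcal I\subset\Sch_1$ and $\mathcal J$, Theorems~\ref{thm.a1} and \ref{thm.c2} give a complete answer: \emph{$\bH(\ba)\in\mathcal I$ implies $H(\calR_{\delta_1}\ba)\in\mathcal J$ if and only if $\mathcal J$ contains every operator whose tail sums are dominated by those of some member of $\mathcal I$.}

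\begin{example}
For $q<1$, the Lorentz class $\Sch_{1,q}$ with the quasinorm $(\sum_nn^{q-1}s_n^q)^{1/q}$ lies between $\Sch_q$ and $\Sch_1$. Nevertheless, the analogue of \eqref{a2} fails in it. To see this, put $d=\sum_{n\leq N}1/n$ and take $\sigma_n=1$, $\rho_n=N/(nd)$ for $n\leq N$, and $\sigma_n=\rho_n=0$ for $n>N$. Theorem~\ref{thm.c2} applies, and the ratio of the quasinorms of $\rho$ and $\sigma$ is of order $d^{1/q-1}\to\infty$.
\end{example}

\subsection{Pointwise restrictions for $1<p\leq2$}
In this range $\ba$ is a function defined almost everywhere, so $\calR_{\delta_\lambda}\ba$ makes sense for a.e.\ $\lambda$.

\begin{theorem}\label{thm.c3}
Let $1<p\leq\infty$ and $0<r<\infty$. An estimate
\begin{equation}
\biggl(\int_1^2\norm{H(\calR_{\delta_\lambda}\ba)}_{\Sch_p}^r\,d\lambda\biggr)^{1/r}\leq C\norm{\bH(\ba)}_{\Sch_p}
\label{c6}
\end{equation}
holds for all kernel functions $\ba$ if and only if $p\leq2$ and $r\leq p'$. In this case the best constant is $C=1$.
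\end{theorem}

\begin{proof}
To a Hilbert--Schmidt operator in $L^2(0,\infty)$ with the integral kernel $K(t,s)$, not necessarily Hankel, we associate the matrices
$$
(\Lambda K)(\lambda)=\biggl\{\int_0^1K(i+\theta,j+\lambda-\theta)\,d\theta\biggr\}_{i,j\geq0},\quad\text{for a.e. }\lambda\in(1,2).
$$
By the Cauchy--Schwarz inequality,
$$
\int_1^2\norm{(\Lambda K)(\lambda)}_{\Sch_2}^2d\lambda\leq\sum_{i,j}\int_0^1\int_1^2\abs{K(i+\theta,j+\lambda-\theta)}^2d\lambda\,d\theta\leq\norm{K}_{\Sch_2}^2.
$$
If $K(t,s)=\f(t)\bg(s)$, then $\norm{(\Lambda K)(\lambda)}_{\Sch_1}\leq\norm\f\norm\bg$ as in \eqref{c5}, and $(\Lambda K)(\lambda)$ is continuous in $\lambda$ in the trace norm. Summing over the Schmidt series, we see that $\Lambda$ is a contraction from $\Sch_1$ to $L^\infty((1,2);\Sch_1)$. By complex interpolation (see \cite[Theorem 5.1.2]{BL} and \cite[Chapter 2]{Simon}), it is a contraction from $\Sch_p$ to $L^{p'}((1,2);\Sch_p)$ for $1<p\leq2$. Since $(\Lambda\bH(\ba))(\lambda)=H(\calR_{\delta_\lambda}\ba)$, we obtain \eqref{a4}. H\"older's inequality then gives \eqref{c6} with $C=1$ for all $r\leq p'$.

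Conversely, substitute a finite sum $\ba=\sum_kc_k\be_{k+iy}$ into \eqref{c6} and let $y\to0$. By \eqref{b4} and \eqref{b5},
$$
\Bigl\|\sum_kc_ke^{2\pi ik\lambda}\Bigr\|_{L^r(1,2)}\leq C\norm{c}_{\ell^p}.
$$
A single term gives $C\geq1$. Random signs and Khinchin's inequality give $p\leq2$. The Dirichlet kernels give $r\leq p'$.
\end{proof}

The last step also shows that \eqref{a4} contains the classical Hausdorff--Young inequality for Fourier series.

\section{Pointwise restriction for non-negative operators}\label{sec.d}

\subsection{Statement of the result}
For $\bH(\ba)\geq0$, the restriction $\calR_{\delta_\lambda}$ was estimated in \cite[Theorem 4.1]{MP} for all $0<p\leq\infty$, with the constant $C_p(1+1/\lambda)$. The constant one was obtained in \cite[Remark 4.2]{MP} for $\lambda\geq2$ and $p\in2\bbN\cup\{\infty\}$. We find the best constant for all $p$ and $\lambda$. Put
$$
c(\lambda)=\sup_{\eta>0}\frac{2\eta e^{-\lambda\eta}}{1-e^{-2\eta}}=\sup_{\eta>0}\frac{\eta e^{(1-\lambda)\eta}}{\sinh\eta}.
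$$
Observe that $c(\lambda)=1$ if and only if $\lambda\geq1$.

\begin{theorem}\label{thm.d1}
Let $\bH(\ba)\geq0$ be bounded and let $\lambda>0$. Then
$$
s_n(H(\calR_{\delta_\lambda}\ba))\leq c(\lambda)\,s_n(\bH(\ba)),\quad n\geq1.
$$
In particular, $\norm{H(\calR_{\delta_\lambda}\ba)}_{\Sch_p}\leq c(\lambda)\norm{\bH(\ba)}_{\Sch_p}$ for all $0<p\leq\infty$, and this constant is optimal for every $p$ and $\lambda$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm.d1}}
For $\ba(t)=2\eta e^{-\eta t}$ both operators have rank one, and their norms are $1$ and $2\eta e^{-\lambda\eta}/(1-e^{-2\eta})$. This proves the optimality.

In general, $\ba(t)=\int e^{-t\eta}d\mu(\eta)$ for a positive measure $\mu$ on $(0,\infty)$; see \cite{Widom}. The quadratic forms of $\bH=\bH(\ba)$ and $H=H(\calR_{\delta_\lambda}\ba)$ are
$$
(\bH\f,\f)=\int\abs{L\f(\eta)}^2d\mu(\eta),\qquad (Hx,x)=\int\abs{\wc x(e^{-\eta})}^2e^{-\lambda\eta}d\mu(\eta).
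$$
For a measure $0\leq\nu\leq\mu$, denote by $\bH_\nu$ and $H_\nu$ the operators obtained on replacing $\mu$ by $\nu$.

\textbf{First step: the operator norm.}
Both $\bH_\nu$ and $H_\nu$ have the form $Z^*Z$, where $Z$ maps into $L^2(\nu)$ and has a positive kernel. The corresponding operators $ZZ^*$ in $L^2(\nu)$ have the kernels
$$
\frac1{\eta+\eta'}\qquad\text{and}\qquad\frac{e^{-\lambda(\eta+\eta')/2}}{1-e^{-\eta-\eta'}}.
$$
The second kernel is positive and is at most $c(\lambda)$ times the first. Hence $H_\nu$ is bounded and
\begin{equation}
\norm{H_\nu}\leq c(\lambda)\norm{\bH_\nu}.
\label{d1}
\end{equation}

\textbf{Second step: transferring a Blaschke product.}
By Proposition~\ref{prp.b1}(i) and (ii), there is a Blaschke product
$$
B(\eta)=\prod_{i=1}^m\frac{\eta-\eta_i}{\eta+\overline{\eta_i}},\qquad \operatorname{Re}\eta_i>0,\quad m<n,
$$
such that $(\bH\f,\f)\leq s_n(\bH)\norm\f^2$ whenever $L\f\in BH^2$. Since multiplication by $B$ is an isometry of $H^2$, this means that
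\begin{equation}
\norm{\bH_\nu}\leq s_n(\bH)\quad\text{for}\quad d\nu=\abs B^2d\mu.
\label{d2}
\end{equation}
Let $b$ be the Blaschke product in the unit disk with the zeros $e^{-\eta_1},\dots,e^{-\eta_m}$. The function $e^{-\eta}$ maps the right half-plane into the disk. The Schwarz--Pick lemma, applied to each factor, therefore gives $\abs{b(e^{-\eta})}\leq\abs{B(\eta)}$.

Suppose $\wc x=b\,\wc v$ with $v\in\ell^2(\bbZ_+)$. Then $\norm x=\norm v$, and by \eqref{d1} and \eqref{d2},
$$
(Hx,x)\leq(H_\nu v,v)\leq c(\lambda)s_n(\bH)\norm x^2.
$$
Such vectors $x$ form a subspace of codimension $m<n$. As $H\geq0$, the min-max principle completes the proof.\qed

\section{Restriction by averaging}\label{sec.e}

Let $\bvphi$ be a tempered distribution supported in $[0,\infty)$. If $\bH(\ba)$ has finite rank, then $\calR_\bvphi\ba(j)=\jap{\bvphi,\ba(\cdot+j)}$ is well defined by Proposition~\ref{prp.b1}(i); the pairing is bilinear. Denote by $B_p(\bvphi)$ the best constant in the scalar inequality
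$$
\abs{\jap{\bvphi,\ba}}\leq B_p(\bvphi)\norm{\bH(\ba)}_{\Sch_p}
$$
for such $\ba$. For $p<\infty$, this is equivalent to the norm of $\bvphi$ as a functional on the Besov class $B_p^{1/p}$ of symbols \cite[Chapter 6]{Peller}.

\begin{theorem}\label{thm.e1}
Let $0<p\leq\infty$ and $\supp\bvphi\subset[0,\infty)$.
\begin{enumerate}[\rm (i)]
\item
One has $\norm{\calR_\bvphi}_p\geq N_{p'}(\wc\bvphi)$.
\item
If $\supp\bvphi\subset[\lambda,\infty)$ with $0<\lambda\leq1$, then
$$
\norm{\calR_\bvphi}_p\leq\lambda^{-\min(1,1/p)}N_{p'}(\wc\bvphi).
$$
In particular, \eqref{a5} holds.
\item
In general, $\norm{\calR_\bvphi}_p$ is finite if and only if $N_{p'}(\wc\bvphi)$ and $B_p(\bvphi)$ are finite. With $r=\min(p,1)$,
$$
\max\bigl(N_{p'}(\wc\bvphi),B_p(\bvphi)\bigr)\leq\norm{\calR_\bvphi}_p\leq\bigl(2N_{p'}(\wc\bvphi)^r+B_p(\bvphi)^r\bigr)^{1/r}.
$$
\end{enumerate}
\end{theorem}

For $p=\infty$, part (i) shows that the constant $N_1(\wc\bvphi)$ of \cite[Theorem 5.1]{MP} is exact. The weight $\delta_0$ with $p\leq 1$ shows that the condition on $B_p(\bvphi)$ in (iii) cannot be dropped.

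\begin{proof}
(i) Assume $\norm{\calR_\bvphi}_p<\infty$. We have $\calR_\bvphi\be_\zeta=\wc\bvphi(\zeta)e_\zeta$, so \eqref{b5} gives $\abs{\wc\bvphi(\zeta)}\leq\norm{\calR_\bvphi}_p$ in $\bbC_+$. Thus $\wc\bvphi\in H^\infty$, and for a.e.\ $\xi$ it has vertical limits at all the points $\xi+k$, $k\in\bbZ$. Apply $\calR_\bvphi$ to a finite sum $\sum_kc_k\be_{\xi+k+iy}$ and let $y\to0$. By \eqref{b4} and \eqref{b5},
$$
\Bigl|\sum_kc_k\wc\bvphi(\xi+k)\Bigr|\leq\norm{\calR_\bvphi}_p\norm c_{\ell^p}.
$$
Taking the supremum over $c$ proves (i).

(ii) We may assume $N_{p'}(\wc\bvphi)<\infty$. Put $\bpsi=\bvphi(\cdot+\lambda)$ and $h=\wc\bpsi$. Then $h\in H^\infty$ and $\abs h=\abs{\wc\bvphi}$ on $\bbR$. Let $\bH(\ba)$ have finite rank and set $\bb(t)=\jap{\bpsi,\ba(t+\cdot)}$. Then $\calR_\bvphi\ba=\calR_{\delta_\lambda}\bb$, and for every factorisation $h=h_1h_2$ in $H^\infty$,
\begin{equation}
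\bH(\bb)=T_{h_2}^\top\bH(\ba)T_{h_1}.
\label{e1}
\end{equation}
Indeed, if $\ba(t)=e^{2\pi i\zeta t}$, then $\bb=h(\zeta)\ba$ and the bilinear form of $\bH(\ba)$ is $\wc\f(\zeta)\wc\bg(\zeta)$, so \eqref{e1} is clear. The general case follows by differentiation in $\zeta$ and linearity.

For $p\leq1$, take $h_1=h$ and $h_2=1$. Then $\norm{\bH(\bb)}_{\Sch_p}\leq N_\infty(h)\norm{\bH(\ba)}_{\Sch_p}$, and it remains to apply Theorem~\ref{thm.c1} to $\bb$.

For $p>1$, put $q=p'$ and let $X$ be a matrix with finitely many non-zero entries. Writing $\bb(t+s)$ as a finite sum of products of continuous functions of $t$ and of $s$, we compute
\begin{align*}
\tr\bigl(\bH(\bb)(X\otimes J_\lambda)\bigr)
&=\sum_{i,j}X_{ji}\int_0^\lambda\bb\bigl((i+\lambda-\theta)+(j+\theta)\bigr)d\theta
\\
&=\lambda\tr\bigl(H(\calR_\bvphi\ba)X\bigr).
\end{align*}
Choose $h_1,h_2$ as in \eqref{b6}. Write $X=X_1X_2^\top$ with finite rank $X_i$ such that $\norm{X_i}_{\Sch_{2q}}^2=\norm X_{\Sch_q}$, and let $Z_i=T_{h_i}(X_i\otimes P_\lambda)$. By \eqref{e1} and the cyclicity of the trace,
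$$
\lambda\tr\bigl(H(\calR_\bvphi\ba)X\bigr)=\tr\bigl(\bH(\ba)Z_1(I\otimes J_\lambda)Z_2^\top\bigr).
$$
Lemma~\ref{lma.b2} gives $\norm{Z_i}_{\Sch_{2q}}^2\leq\lambda^{1/q}N_q(h)\norm X_{\Sch_q}$. Hence, by H\"older's inequality,
$$
\bigl|\tr\bigl(H(\calR_\bvphi\ba)X\bigr)\bigr|\leq\lambda^{-1/p}N_q(h)\norm{\bH(\ba)}_{\Sch_p}\norm X_{\Sch_q},
$$
and (ii) follows by duality.

(iii) Let $\alpha=\calR_\bvphi\ba$. The lower bound follows from (i) and from $\abs{\jap{\bvphi,\ba}}=\abs{\alpha(0)}\leq\norm{H(\alpha)}$. For the upper bound, split $H(\alpha)$ into three parts: the corner entry $\alpha(0)$, the rest of the top row, and all the remaining rows. The remaining rows form the matrix $H(\calR_{\bvphi(\cdot-1)}\ba)$, to which (ii) applies with $\lambda=1$. The rest of the top row is a row of that same matrix, so it obeys the same bound. Now use the subadditivity of $\norm{\cdot}_{\Sch_p}^r$.
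\end{proof}

\begin{example}
The local means $\alpha(j)=\int_{j+1}^{j+2}\ba(t)dt$ correspond to $\abs{\wc\bvphi(\xi)}=\abs{\sin\pi\xi}/\abs{\pi\xi}$. Here $N_q(\wc\bvphi)=1$ for $q\geq2$, and $N_q(\wc\bvphi)<\infty$ exactly when $q>1$. So this restriction has norm one for $0<p\leq2$, is bounded for every $p<\infty$, and is unbounded in the operator norm.
\end{example}

\section{Extensions}\label{sec.f}

\subsection{Statement of the result}
Let $\bvphi$ be a tempered distribution. If $H(\alpha)$ has finite rank, the series $\calE_\bvphi\alpha$ converges in the sense of distributions. For a distribution $\bb$ on $(0,\infty)$, the operator $\bH(\bb)$ is defined by the bilinear form $\jap{\bb,\f*\bg}$ on $C_c^\infty(0,\infty)$. Its norms are infinite if this form is unbounded.

\begin{theorem}\label{thm.f1}
If $\supp\bvphi\subset(-\infty,1]$, then $\norm{\calE_\bvphi}_p=N_p(\wc\bvphi)$ for all $0<p\leq\infty$.
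\end{theorem}

The support condition says precisely that the translates $\bvphi(t-k)$ with $k<0$, which are missing from $\calE_\bvphi\alpha$, vanish for $t>0$. The main step of the proof is to show that for Hankel matrices, the estimate for $(X\otimes I)T_h$ in Lemma~\ref{lma.b2} persists for all positive exponents.

\subsection{A multiplier estimate for Hankel matrices}

\begin{lemma}\label{lma.f2}
Let $H$ be a bounded Hankel matrix of finite rank, $h\in H^\infty$, $0<p<\infty$ and $N_p(h)<\infty$. Then
$$
\norm{(H\otimes I)T_h}_{\Sch_p}\leq N_p(h)\norm H_{\Sch_p}.
$$
\end{lemma}

\begin{proof}
\textbf{First step: a family of contractions.}
Let $S$ be the shift in $\ell^2(\bbZ_+)$, so that $HS=S^*H$. Let $P$ be the orthogonal projection onto the finite dimensional space $\mathcal K=(\ker H)^\perp$, and consider the operators $A=PS|_{\mathcal K}$ and $D=\abs H\,|_{\mathcal K}>0$. Since $\ker H$ is $S$-invariant, we have $PS=AP$ and $A^*=S^*|_{\mathcal K}$. Thus $A$ is a contraction whose powers tend to zero, and its spectral radius is less than one. For $x\in\mathcal K$,
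$$
\norm{DAx}=\norm{HSx}=\norm{S^*Hx}\leq\norm{Dx},
$$
so $DAD^{-1}$ is also a contraction. By the three lines theorem,
$$
A_u=D^uAD^{-u}\quad\text{is a contraction for }0\leq u\leq1.
$$

\textbf{Second step: a functional calculus.}
For $g\in H^\infty$, the operator $T_g$ commutes with $S\otimes I$. So it is a lower triangular block Toeplitz matrix, with uniformly bounded blocks $g^{(0)},g^{(1)},\dots$ acting in $L^2(0,1)$. For an operator $B$ in $\mathcal K$ of spectral radius less than one, define
$$
g[B]=\sum_{n\geq0}B^n\otimes g^{(n)}\quad\text{in }\mathcal K\otimes L^2(0,1).
$$
The series converges absolutely. The map $g\mapsto g[B]$ is multiplicative, and $g[A_u]=(D^u\otimes I)g[A](D^{-u}\otimes I)$. Moreover, for a bounded operator $V$ from $\ell^2(\bbZ_+)$ or $\ell^2(\bbZ_+;\mathcal K)$ to $\mathcal K$,
\begin{equation}
VS=BV\quad\Longrightarrow\quad(V\otimes I)T_g=g[B](V\otimes I).
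\label{f1}
\end{equation}
To check this, apply both sides to $x\otimes f$ with $x$ supported at one point, and use $T_g(x\otimes f)=\sum_nS^nx\otimes g^{(n)}f$.

Suppose that $B$ is also a contraction. As in the standard model theory of contractions \cite{SzNF}, the map $Wx=\{(I-BB^*)^{1/2}B^{*n}x\}_{n\geq0}$ is an isometry from $\mathcal K$ to $\ell^2(\bbZ_+;\mathcal K)$ with $W^*S=BW^*$. By \eqref{f1}, $g[B]=(W^*\otimes I)T_g(W\otimes I)$. So for any operator $Y$ in $\mathcal K$ and $2\leq r<\infty$, Lemma~\ref{lma.b2} gives
\begin{equation}
\norm{(Y\otimes I)g[B]}_{\Sch_r}\leq\norm{(WYW^*\otimes I)T_g}_{\Sch_r}\leq N_r(g)\norm Y_{\Sch_r}.
\label{f2}
\end{equation}

\textbf{Third step: factorisation.}
By \eqref{f1} with $V=P$, the operators $(H\otimes I)T_h$ and $(D\otimes I)h[A]$ have the same non-zero singular values. Choose $m\in\bbN$ with $mp\geq2$ and factorise $h$ as in \eqref{b6}. Put
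$$
Q_i=(D^{i/m}\otimes I)\,h_i[A]\,(D^{-(i-1)/m}\otimes I)=(D^{1/m}\otimes I)\,h_i[A_{(i-1)/m}].
$$
Then $(D\otimes I)h[A]=Q_m\cdots Q_1$, and by \eqref{f2},
$$
\norm{Q_i}_{\Sch_{mp}}\leq N_{mp}(h_i)\norm{D^{1/m}}_{\Sch_{mp}}=\bigl(N_p(h)\norm H_{\Sch_p}\bigr)^{1/m}.
$$
H\"older's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.f1}}
Put $\bpsi(t)=\bvphi(1-t)$ and $h=\wc\bpsi$. Then $\supp\bpsi\subset[0,\infty)$ and $N_p(h)=N_p(\wc\bvphi)$.

\textbf{Upper bound.}
Assume $N_p(h)<\infty$, so that $h\in H^\infty$. For $\f,\bg\in C_c^\infty(0,\infty)$,
\begin{align*}
\jap{\calE_\bvphi\alpha,\f*\bg}&=\sum_{k\geq0}\alpha(k)\,(T_h\f*\bg)(k+1)
\\
&=\sum_{i,j\geq0}\alpha(i+j)\int_0^1(T_h\f)(j+1-\theta)\,\bg(i+\theta)\,d\theta.
\end{align*}
In other words, $\bH(\calE_\bvphi\alpha)=(H(\alpha)\otimes J_1)T_h$. Since $J_1$ is unitary, the bound $\norm{\calE_\bvphi}_p\leq N_p(h)$ is immediate for $p=\infty$ and follows from Lemma~\ref{lma.f2} for $p<\infty$.

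\textbf{Lower bound.}
Assume $\norm{\calE_\bvphi}_p<\infty$. Fix $\zeta\in\bbC_+$ and put $w=e^{2\pi i\zeta}$, $\alpha(k)=w^{k+1}$ and $\bb=\calE_\bvphi\alpha$. Then $H(\alpha)$ has rank one and norm $\abs w/(1-\abs w^2)$. For $l\leq0$, the distribution $\bpsi(l-t)$ vanishes on $t>0$. So on $(0,\infty)$,
$$
\bb(t)=\sum_{l\in\bbZ}w^l\bpsi(l-t)=\sum_{n\in\bbZ}h(\zeta+n)e^{2\pi i(\zeta+n)t}.
$$
The second equality holds because $e^{-2\pi i\zeta t}\sum_lw^l\bpsi(l-t)$ is a $1$-periodic distribution with the Fourier coefficients $h(\zeta+n)$. Consequently,
\begin{equation}
\jap{\bb,\f*\bg}=\sum_{n\in\bbZ}h(\zeta+n)\,\wc\f(\zeta+n)\,\wc\bg(\zeta+n).
\label{f3}
\end{equation}
Take $\chi\in C_c^\infty(0,\infty)$ whose integer translates sum to one, so that $\wc\chi(0)=1$ and $\wc\chi(n)=0$ for all other integers $n$. Substitute $\f(t)=\bg(t)=e^{-2\pi i(\zeta+k)t}\chi(t)$ into \eqref{f3}. Since $\bH(\bb)$ is bounded, we find that the sequence $\{h(\zeta+k)\}_{k\in\bbZ}$ is bounded. Let $\Delta$ be the corresponding diagonal operator in $\ell^2(\bbZ)$.

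The map $E:f\mapsto\{\wc f(\zeta+n)\}_{n\in\bbZ}$ is an isomorphism of $L^2(0,1)$ onto $\ell^2(\bbZ)$ with $\norm{E^{-1}}\leq1/\abs w$. For $\f=x\otimes f$ we have $\{\wc\f(\zeta+n)\}_n=\wc x(w)Ef$. Thus \eqref{f3} means that
$$
\bH(\bb)=\{w^{i+j}\}_{i,j\geq0}\otimes E^\top\Delta E,
\qquad\text{and so}\qquad
\norm{\bH(\bb)}_{\Sch_p}\geq\frac{\abs w^2}{1-\abs w^2}\norm\Delta_{\Sch_p}.
$$
Dividing by $\norm{H(\alpha)}_{\Sch_p}$, we arrive at
$$
\abs{e^{2\pi i\zeta}}\,\norm{\{h(\zeta+n)\}_{n\in\bbZ}}_{\ell^p}\leq\norm{\calE_\bvphi}_p,\quad\zeta\in\bbC_+.
$$
In particular, $e^{2\pi i\zeta}h(\zeta)$ is in $H^\infty$, so $h$ is a bounded function on $\bbR$. Letting $\operatorname{Im}\zeta\to0$ and using Fatou's lemma, we obtain $N_p(h)\leq\norm{\calE_\bvphi}_p$.\qed

\begin{example}
Piecewise linear interpolation of $\alpha$ corresponds to $\bvphi(t)=(1-\abs t)_+$, for which $\wc\bvphi(\xi)=(\sin\pi\xi)^2/(\pi\xi)^2$. It is bounded in $\Sch_p$ if and only if $p>1/2$, and has norm one for $p\geq1$. Piecewise constant interpolation corresponds to $\bvphi=1_{(0,1)}$. It is bounded if and only if $p>1$, and has norm one for $p\geq2$.
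\end{example}

\end{document}
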